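\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\K}{\Bbbk}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\pol}{\K[x,y]}
\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\autpol}{\aut_\K(\pol)}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\deig}{\mathbf e}

\newtheorem{THM}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\begin{document}

\title[The isotropy of a derivation in two variables]{A short proof of algebraicity for the isotropy of a polynomial derivation in two variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Bbbk$ be an algebraically closed field of characteristic zero. We give a short proof of the criterion of Baltazar and Pan for the automorphisms of $\Bbbk[x,y]$ commuting with a derivation to form an algebraic group. It rests on the inequality $\deg\varphi\leq\deg h\cdot\deg\varphi(h)$, valid for every automorphism $\varphi$ and every polynomial $h$ that no automorphism sends into $\Bbbk[x]$. We deduce this inequality from Jung's theorem by looking at one point at infinity of the curve $h=0$. The same method proves Pan's theorem that the group is algebraic whenever the derivation is not locally nilpotent.
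\end{abstract}

\maketitle

\section{Introduction}

Let $\K$ be an algebraically closed field of characteristic zero and let $D$ be a $\K$-derivation of $\pol$. The automorphisms of the differential ring $(\pol,D)$ are the elements of $\autpol$ that commute with $D$. They form a group $\aut(D)$, called the \emph{isotropy} of $D$. In geometric terms, $D$ is a vector field on the plane and $\aut(D)$ consists of the polynomial changes of coordinates that leave its expression unchanged. This group can be infinite dimensional, and D. Levcovitz asked when it is an algebraic group (see \cite[\S 1]{BP}).

Baltazar and Pan gave a criterion in terms of invariant curves, and we keep their terminology. A non-constant polynomial $h$ is an \emph{eigenvector} of $D$, with \emph{eigenvalue} $\lambda\in\pol$, if $D(h)=\lambda h$. We write $\deig(D)$ for the number of square-free eigenvectors, counted up to a constant factor. Two polynomials are \emph{equivalent} if some automorphism of $\pol$ sends one to the other. Our purpose is to give a simple proof of the following result.

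\begin{THM}[{\cite[Thm. A]{BP}}]\label{thm_main}
Let $D\neq0$ be a derivation of $\pol$ having an eigenvector $h$ that is equivalent to no element of $\K[x]$. Suppose that

$a)$ $\deig(D)<\infty$, or

$b)$ $D(h)=0$.

\noindent Then $\aut(D)$ is an algebraic group.
\end{THM}

The proof in \cite{BP} goes through the birational geometry of surfaces. Case $a)$ is deduced from the theorem of Blanc and Stampfli on automorphisms preserving a curve \cite[Thm. 1]{BlSt}, which is proved by following the singularities of the curve along elementary links between completions of the plane. For case $b)$ that analysis is carried out again for pencils of curves. We replace both by one inequality.

\begin{THM}\label{thm_bound}
If $h\in\pol$ is equivalent to no element of $\K[x]$, then every $\varphi\in\autpol$ satisfies
\[\deg\varphi\leq\deg h\cdot\deg\varphi(h).\]
\end{THM}

The idea is as follows. By Jung's theorem, $\varphi$ is described by a recurrence $f_{i+1}=f_{i-1}+P_i(f_i)$ leading from the old coordinates to the new ones. If $f_i$ has a pole on a curve, the recurrence multiplies the order of that pole at every step towards one of the two ends. At the ends, the order of a pole is at most the degree of the curve.

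The existence of a bound of this kind is not new. Over $\C$, Wightwick's work \cite{Wi}, based on peak reduction and splice diagrams, gives the bound $N^{4N+1}$, where $N$ is the larger of the two degrees; see \cite{NW}, where it is noted that this can be much improved. Makar-Limanov, Shpilrain and Yu \cite{MSY} developed peak reduction for polynomials over any field. The way degrees multiply along the recurrence is classical \cite[\S 2]{FM}. Growth towards one of the two ends is a valuative form of the familiar escape argument for H\'enon maps, which also underlies the fact that these maps preserve no algebraic curve \cite{FM,BeSm}. What we add is to start this argument in the middle of the recurrence, at an index chosen according to the degree of the curve.

The method also applies when no eigenvector is given.

\begin{THM}[{Pan \cite[Thm. 1.1]{Pa}}]\label{thm_pan}
Let $D\neq0$ be a derivation of $\pol$. Then $\aut(D)$ fails to be an algebraic group if and only if $D$ is conjugate to $u(x)\partial_y$ for some $u\in\K[x]$.
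\end{THM}

By Rentschler's theorem \cite{Re}, the exceptions are exactly the locally nilpotent derivations. Pan's proof uses Theorems A, B and D of \cite{BP} and a theorem of Cousin, Mendes and Pan on the birational symmetries of foliations \cite{CMP}. Ours uses none of these, so it also gives new proofs of \cite[Thm. B]{BP} and of the algebraicity assertion of \cite[Thm. D]{BP}. We deal only with algebraicity, and do not reprove the list of normal forms in \cite[Thm. C]{BP} (see Remark \ref{rem_C}).

The paper is organized as follows. Section \ref{sec_prep} sets up the recurrence and proves Theorem \ref{thm_bound}. Section \ref{sec_eig} deduces Theorem \ref{thm_main}. Section \ref{sec_all}, which is not needed for Theorem \ref{thm_main}, proves Theorem \ref{thm_pan}.

\section{Preparatory material}\label{sec_prep}

\subsection{Generalities about automorphisms and degrees}

We write $\varphi=(f,g)$ for the automorphism with $\varphi(x)=f$ and $\varphi(y)=g$, call such a pair a \emph{coordinate system}, and put $\deg\varphi=\max\{\deg f,\deg g\}$. An \emph{algebraic subgroup} of $\autpol$ is a closed subgroup of bounded degree (see \cite[\S 1]{BlSt} or \cite[\S 2]{BP}). If $D=a\partial_x+b\partial_y$, then $(f,g)$ commutes with $D$ exactly when $D(f)=a(f,g)$ and $D(g)=b(f,g)$. These are polynomial conditions on the coefficients of $f$ and $g$, so $\aut(D)$ is closed. Thus \emph{$\aut(D)$ is algebraic if and only if its elements have bounded degree.}

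We use two classical results.

\begin{itemize}
\item[(J)] The group $\autpol$ is generated by the affine automorphisms and the automorphisms $(x+P(y),y)$ with $\deg P\geq2$ \cite{Ju,vdK}.
\item[(P)] A non-constant rational function $f$ on an irreducible smooth projective curve $C$ has exactly $[\K(C):\K(f)]$ poles, counted with multiplicity \cite[Thm. 1.4.11]{St}.
\end{itemize}

By a \emph{degree function} we mean a map $\delta:\pol\to\Z\cup\{-\infty\}$ such that $\delta(0)=-\infty$, $\delta(\K^*)=0$ and
\[\delta(fg)=\delta(f)+\delta(g),\qquad \delta(f+g)\leq\max\{\delta(f),\delta(g)\}.\]
The last inequality is then an equality when $\delta(f)\neq\delta(g)$. Hence $\delta(P(f))=\deg P\cdot\delta(f)$ whenever $\delta(f)>0$ and $P$ is a nonzero polynomial in one variable. We need three examples:
\begin{itemize}
\item the usual degree $\deg$;
\item the degree with respect to the coordinates $\varphi(x),\varphi(y)$, that is, $\deg_\varphi h:=\deg\varphi^{-1}(h)$;
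\item the pole order $h\mapsto-\operatorname{ord}_q(h|_C)$ at a point $q$ of the smooth projective model $C$ of an irreducible plane curve.
\end{itemize}

\subsection{The chain of an automorphism}

We denote by $\langle f,g\rangle$ the vector space $\K+\K f+\K g$. The next lemma is the usual reduced form of (J), written as a recurrence.

\begin{lem}\label{lem_chain}
Let $\varphi$ be a non-affine automorphism. There are $n\geq1$ and $f_0,\ldots,f_{n+1}\in\pol$ such that
\[\langle f_0,f_1\rangle=\langle x,y\rangle,\qquad\langle f_n,f_{n+1}\rangle=\langle\varphi(x),\varphi(y)\rangle,\]
and
\begin{equation}\label{eq_chain}
f_{i+1}-f_{i-1}=P_i(f_i),\qquad 1\leq i\leq n,
\end{equation}
where $P_i$ is a polynomial in one variable of degree $d_i\geq2$. In particular, each $(f_i,f_{i+1})$ is a coordinate system.
\end{lem}

\begin{proof}
Call \emph{move with pivot $g$} the passage from $\langle f,g\rangle$ to $\langle f+P(g),g\rangle$, where $(f,g)$ is a coordinate system and $\deg P\geq2$. By (J), some sequence of moves $V_0,V_1,\ldots,V_n$ leads from $\langle x,y\rangle$ to $\langle\varphi(x),\varphi(y)\rangle$. Take a shortest one, and let $f_i\in V_{i-1}\cap V_i$ be the $i$-th pivot.

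If $f_{i+1}\in\K+\K f_i$, the two corresponding moves could be replaced by one move or by none. Hence $V_i=\langle f_i,f_{i+1}\rangle$ for $0<i<n$. Choose $f_0$ and $f_{n+1}$ so that this also holds for $i=0$ and $i=n$. The $i$-th move then says that $f_{i+1}=\alpha_if_{i-1}+P_i(f_i)$, with $\alpha_i\in\K^*$ and $\deg P_i\geq2$. Rescaling $f_2,\ldots,f_{n+1}$ in turn makes every $\alpha_i$ equal to $1$.
\end{proof}

We call $f_0,\ldots,f_{n+1}$ a \emph{chain} for $\varphi$, and keep the notation $P_i,d_i$.

\begin{lem}\label{lem_growth}
Let $\delta$ be a degree function and suppose $\delta(f_j)>0$.

$a)$ If $\delta(f_j)\geq\delta(f_{j-1})$, then $\delta(f_{l+1})=d_l\,\delta(f_l)$ for $j\leq l\leq n$.

$b)$ If $\delta(f_j)\geq\delta(f_{j+1})$, then $\delta(f_{l-1})=d_l\,\delta(f_l)$ for $1\leq l\leq j$.
\end{lem}

\begin{proof}
In case $a)$, with $j\leq n$, we have $\delta(P_j(f_j))=d_j\delta(f_j)>\delta(f_{j-1})$. So (\ref{eq_chain}) gives $\delta(f_{j+1})=d_j\delta(f_j)$, and the hypothesis holds again for $j+1$. Case $b)$ is symmetric.
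\end{proof}

We have $\deg f_0=\deg f_1=1$ and $\deg_\varphi f_n=\deg_\varphi f_{n+1}=1$. The lemma therefore gives
\begin{equation}\label{eq_degrees}
\deg f_{i+1}=d_1\cdots d_i,\qquad\deg_\varphi f_{i-1}=d_i\cdots d_n,\qquad\deg\varphi=d_1\cdots d_n.
\end{equation}

\subsection{The degree of a curve in two coordinate systems}

The following proposition is the key step.

\begin{pro}\label{pro_key}
Let $f_0,\ldots,f_{n+1}$ be a chain for $\varphi$ and let $1\leq i\leq n$. If $g\in\pol$ does not belong to $\K[f_i]$, then
\[\deg g\geq d_1\cdots d_i\qquad\text{or}\qquad\deg_\varphi g\geq d_i\cdots d_n.\]
\end{pro}

\begin{proof}
Some irreducible factor of $g$ lies outside $\K[f_i]$, so we may assume that $g$ is irreducible. Let $C$ be the smooth projective model of the curve $g=0$. The polynomials $f_i-c$, $c\in\K$, are irreducible, so $g$ divides none of them. Thus $f_i$ is non-constant on $C$ and has a pole at some point of $C$. Let $\delta$ be the pole order at that point.

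By (\ref{eq_chain}), one of $\delta(f_{i-1})$ and $\delta(f_{i+1})$ is at least $d_i\,\delta(f_i)$. Since $\delta(f_i)\geq1$, Lemma \ref{lem_growth}, applied with $j=i-1$ or $j=i+1$, yields
\[\delta(f_0)\geq d_1\cdots d_i\qquad\text{or}\qquad\delta(f_{n+1})\geq d_i\cdots d_n.\]
In the first case, write the equation $g=0$ in the coordinates $f_0,f_1$. It has degree $\deg g$, so (P) gives $\delta(f_0)\leq[\K(C):\K(f_0)]\leq\deg g$. In the second case, the coordinates $f_n,f_{n+1}$ give $\delta(f_{n+1})\leq\deg_\varphi g$ in the same way.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm_bound}]
Put $g=\varphi(h)$, so that $\deg_\varphi g=\deg h\geq1$. We may assume $\deg\varphi>\deg g$. Take a chain for $\varphi$, and let $i$ be the least index with $d_1\cdots d_i>\deg g$. The hypothesis on $h$ implies $g\notin\K[f_i]$, so $d_i\cdots d_n\leq\deg h$ by Proposition \ref{pro_key}. Hence
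\[\deg\varphi=(d_1\cdots d_{i-1})(d_i\cdots d_n)\leq\deg g\cdot\deg h.\qedhere\]
\end{proof}

\begin{exa}
The bound is asymptotically sharp. Let $d\geq2$ and $h=x(y-x^d)$. The two components of $h=0$ meet, so $h$ is equivalent to no element of $\K[x]$. The automorphism $\varphi=(x+y^d,\,y+(x+y^d)^d)$ has degree $d^2$, while $h$ and $\varphi(h)=(x+y^d)y$ have degree $d+1$.
\end{exa}

\section{Derivations with an eigenvector}\label{sec_eig}

\begin{proof}[\bf Proof of Theorem \ref{thm_main}]
Let $\varphi\in\aut(D)$ and put $g=\varphi(h)$. Like $h$, the polynomial $g$ is a product of at most $\deg h$ irreducible factors. It suffices to bound their degrees by a number $M$ independent of $\varphi$, for then Theorem \ref{thm_bound} gives $\deg\varphi\leq M(\deg h)^2$.

$a)$ Since $\varphi$ commutes with $D$, the polynomial $g$ is an eigenvector. So is each irreducible factor $p$ of $g$. Indeed, if $g=p^sv$ with $p\nmid v$, then $p^s$ divides $D(g)=sp^{s-1}vD(p)+p^sD(v)$, so $p$ divides $D(p)$. Up to constant factors there are only finitely many irreducible eigenvectors, and we take for $M$ the largest of their degrees.

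$b)$ Here $D(h)=D(g)=0$. As $D\neq0$, the Jacobian determinant of $h$ and $g$ vanishes, so they are algebraically dependent. Write $F(h,g)=0$, where $F\in\K[S,T]$ is not divisible by $T$. Then $g$ divides $F(h,0)$, which is a nonzero constant times a product of polynomials $h-c$ with $c\in\K$. So we may take $M=\deg h$.
\end{proof}

\section{Arbitrary derivations}\label{sec_all}

To prove Theorem \ref{thm_pan} we apply Proposition \ref{pro_key} to the polynomials $D(f_i)$ and to the divergence $\dv D=\partial_xD(x)+\partial_yD(y)$. The divergence can be computed in any coordinate system $(f,g)$, because it is defined by the Lie derivative $L_D(dx\wedge dy)=(\dv D)\,dx\wedge dy$, and $df\wedge dg$ is a nonzero constant multiple of $dx\wedge dy$.

\subsection{The middle of a chain}\label{subsec_middle}

In this subsection $D$ is a derivation that is not conjugate to any $u(x)\partial_y$. In particular, there is no coordinate system in which $D$ has constant coefficients, and $m:=\max\{\deg D(x),\deg D(y)\}\geq1$.

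Fix a non-affine $\varphi\in\aut(D)$ and a chain for it. The expression of $D$ in the coordinates $\varphi(x),\varphi(y)$ is the same as in $x,y$. So for both $\delta=\deg$ and $\delta=\deg_\varphi$, and all $g\in\pol$,
\begin{equation}\label{eq_m}
\delta(D(g))\leq\delta(g)+m-1,\qquad\delta(\dv D)\leq m-1.
\end{equation}

Call an index $i\in\{1,\ldots,n\}$ \emph{central} if $d_1\cdots d_i\geq2m$ and $d_i\cdots d_n\geq2m$. The indices violating the first condition form an initial segment, over which the product of the $d_i$ is less than $2m$. Those violating the second form a final segment with the same property. Hence the central indices are consecutive, and
\begin{equation}\label{eq_central}
\deg\varphi\leq4m^2\prod_{i\ \mathrm{central}}d_i.
\end{equation}

\begin{lem}\label{lem_form}
Let $i$ be central and put $t=f_i$. There are $a,b,c_-,c_+\in\K[t]$, with $\deg_tc_\pm\leq m$, such that
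\[D(t)=a,\qquad D(f_{i\pm1})=bf_{i\pm1}+c_\pm,\qquad\dv D=a'+b,\]
and
\begin{equation}\label{eq_ode}
aP_i'(t)-bP_i(t)=c_+-c_-.
\end{equation}
\end{lem}

\begin{proof}
By (\ref{eq_degrees}) we have $\deg t\leq\frac12d_1\cdots d_i$ and $\deg_\varphi t\leq\frac12d_i\cdots d_n$. By (\ref{eq_m}), neither inequality of Proposition \ref{pro_key} can hold for $D(t)$ or for $\dv D$. So $a:=D(t)$ and $b:=\dv D-a'$ lie in $\K[t]$. Computing $\dv D$ in the coordinates $t,f_{i\pm1}$ shows that the derivative of $D(f_{i\pm1})$ with respect to $f_{i\pm1}$ is $b$, which gives $c_\pm$. Applying $D$ to (\ref{eq_chain}) gives (\ref{eq_ode}).

To bound $c_\pm$, take $\delta=\deg$ for the minus sign and $\delta=\deg_\varphi$ for the plus sign, so that $\delta(f_{i\pm1})\leq\delta(t)$. By (\ref{eq_m}), $\delta(a')\leq\delta(a)-\delta(t)\leq m-1$, and so $\delta(b)\leq m-1$. Therefore $\delta(c_\pm)\leq\delta(f_{i\pm1})+m-1\leq m\,\delta(t)$.
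\end{proof}

\begin{lem}\label{lem_three}
There are at most three central indices.
\end{lem}

\begin{proof}
Suppose $i-1$, $i$ and $i+1$ are central. Then $D(f_{i\pm1})\in\K[f_{i\pm1}]$, so the polynomials $b,c_\pm$ attached to $i$ are constant. By (\ref{eq_ode}), $a'$ is a constant $\alpha$ and $b=d_i\alpha$. Thus
\[D(f_i)\in\alpha f_i+\K,\qquad D(f_{i\pm1})\in d_i\alpha f_{i\pm1}+\K.\]
If $i+2$ were central too, the same statement for $i+1$ would give $\alpha=d_{i+1}d_i\alpha$, so $\alpha=0$. Then $D$ would have constant coefficients in the coordinates $f_i,f_{i+1}$, which is excluded.
\end{proof}

The comparison of leading terms in the next proof also occurs in \cite[\S 2]{Pa}.

\begin{lem}\label{lem_resonance}
If $i$ is central and $d_i>m+1$, then the value of $d_i$ is determined by $D$ alone.
\end{lem}

\begin{proof}
We use the notation of Lemma \ref{lem_form}. We cannot have $a=b=0$, since $D$ would then be conjugate to $c_+(x)\partial_y$. So at least one term on the left of (\ref{eq_ode}) has degree greater than $m$ in $t$, and the leading terms must cancel. This means that, for some $r\geq1$ and $\alpha\in\K^*$,
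\[a=\alpha t^r+\cdots,\qquad b=d_i\alpha t^{r-1}+\cdots,\qquad\dv D=(r+d_i)\alpha t^{r-1}+\cdots,\]
where the dots stand for terms of lower degree.

If $\dv D$ is constant, then $r=1$. In the coordinates $t,f_{i+1}$ we see that the vector field $D$ has exactly one zero, and that its linear part there has eigenvalues $\alpha$ and $d_i\alpha$. This unordered pair does not depend on the coordinates, and it determines the integer $d_i\geq2$.

If $\dv D$ is not constant, then $\K[t]$ is the set of polynomials algebraic over $\K(\dv D)$. So $D$ determines $t$ up to an affine substitution. Such a substitution changes neither $r=\deg_tD(t)$ nor the value $r+d_i$ of the function $t\,(\dv D)/D(t)$ at $t=\infty$.
\end{proof}

Such exceptional values do occur: $x\partial_x+dy\partial_y$ has $m=1$ and commutes with $(x,y+x^d)$, for any integer $d\geq2$.

\subsection{Derivations with non-algebraic isotropy}

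We now put these estimates together.

\begin{proof}[\bf Proof of Theorem \ref{thm_pan}]
The derivation $u(x)\partial_y$ commutes with $(x,y+P(x))$ for every $P$. Since conjugation preserves boundedness of degrees, none of its conjugates has algebraic isotropy.

For any other $D$, Lemma \ref{lem_resonance} provides a number $M\geq m+1$, depending only on $D$, such that $d_i\leq M$ for every central index of a chain of any non-affine $\varphi\in\aut(D)$. By (\ref{eq_central}) and Lemma \ref{lem_three}, $\deg\varphi\leq4m^2M^3$.
\end{proof}

Part $a)$ below contains the algebraicity assertion of \cite[Thm. D]{BP}, with no hypothesis on the genus, and part $b)$ gives \cite[Thm. B]{BP}.

\begin{cor}
Let $D\neq0$ be a derivation of $\pol$.

$a)$ If $\ker D=\K$, then $\aut(D)$ is algebraic.

$b)$ The kernel of $D$ contains a non-constant polynomial equivalent to an element of $\K[x]$ if and only if $D$ is conjugate to $b\partial_y$ for some $b\in\pol$. In that case, if $b\in\K[x]$, then $D$ is locally nilpotent and $\aut(D)$ is not algebraic; otherwise $\aut(D)$ is algebraic.
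\end{cor}

\begin{proof}
Part $a)$ follows from Theorem \ref{thm_pan} because $u(x)\partial_y$ kills $x$.

For a non-constant $Q\in\K[x]$, the polynomial $D(Q)=Q'D(x)$ vanishes exactly when $D(x)=0$. This gives the first assertion of $b)$. If $b\in\K[x]$, then $b\partial_y$ lowers the degree in $y$, so it is locally nilpotent. If $b\notin\K[x]$, then $b\partial_y$ maps $\pol\setminus\K[x]$ into itself. It is then not locally nilpotent, and hence not conjugate to any $u(x)\partial_y$. In both cases we conclude by Theorem \ref{thm_pan}.
\end{proof}

\begin{rem}\label{rem_C}
The list in \cite[Thm. C b)]{BP}, as stated in the 2019 preprint, needs a further case. Consider
\[D=x(3xy-2)\partial_x-y(2xy-1)\partial_y,\qquad p=xy^2(xy-1).\]
The coefficients of $D$ are coprime and $D(p)=0$. The kernel of a nonzero derivation of $\pol$ is generated by one polynomial \cite{NN}, and $\deg_xp=2$ and $\deg_yp=3$ are coprime, so $\ker D=\K[p]$. The automorphisms $(s^{-1}x,sy)$, $s\in\K^*$, commute with $D$ and multiply $p$ by $s$. So a non-constant $h\in\ker D$ that $\aut(D)$ preserves up to scalars must be a constant multiple of a power of $p$. Such an $h$ has infinitely many symmetries, is reducible, and has the factor $xy-1$, which is not equivalent to $x$. None of the five listed cases allows this.
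\end{rem}

\end{document}
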